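# Universal finitary codes from Markov and hidden Markov random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1980, del Junco showed that an ergodic Markov random field on $\mathbb Z^2$ has a finitary homomorphism onto any Bernoulli field of smaller entropy. In 2006, Serafin raised the problem of making the expected coding volume finite. We show that this is impossible in general. It is possible, with nearly exponential tails for the volume, when the interaction is positive and the entropy gap holds in every phase. This includes the Ising model at all temperatures. Our code does not depend on the interaction, and it also works for hidden Markov fields. The main new tool is a version of Elias's extractor based on the sunflower lemma. It also produces exactly fair bits, at the entropy rate, from a hidden Markov chain with unknown parameters.

## 1 Introduction

Let $d\ge1$, and let $\mathbf A$ and $\mathbf B$ be finite alphabets. Distances in $\mathbb Z^d$ are in the supremum norm unless stated otherwise. Write $\Lambda(v,r)$ for the cube of radius $r$ about $v$, and $\Lambda_n=\{1,\dots,n\}^d$. Logarithms are to base 2. We write $H$ for Shannon entropy and $h$ for entropy per site.

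Let $\Omega\subseteq\mathbf A^{\mathbb Z^d}$ be measurable and translation-invariant, and let $\varphi:\Omega\to\mathbf B^{\mathbb Z^d}$ be a measurable map that commutes with translations. The **coding radius** $R_\varphi(x)$ is the least $r$ such that $\varphi(x')_0=\varphi(x)_0$ for every $x'\in\Omega$ agreeing with $x$ on $\Lambda(0,r)$. The **coding volume** is $(2R_\varphi+1)^d$, and $\varphi$ is **finitary** if $R_\varphi$ is finite on $\Omega$. Let $q$ be a positive probability vector on $\mathbf B$, and let $B(q)$ be the i.i.d. field with marginal $q$. We call $\varphi$ a **homomorphism** from a stationary field $X$ to $B(q)$ if $X\in\Omega$ almost surely and $\varphi(X)$ has the law of $B(q)$.

Fix a finite alphabet $\mathbf S$, a surjection $\pi:\mathbf S\to\mathbf A$, and a range $\rho\ge1$. Put $F=\{0,\dots,\rho\}^d$. An **interaction** is a function $\psi:\mathbf S^F\to(0,\infty)$. A field $Y$ is a **Gibbs field** for $\psi$ if, for each finite $D$, the conditional probability of $Y_D=y$ given $Y_{D^c}$ is proportional to
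$$\prod_{v:\,(v+F)\cap D\ne\emptyset}\psi\big((y,Y_{D^c})_{v+F}\big).$$
Every finite-range Markov field with positive, translation-invariant conditional probabilities has this form [10]. The field $X=\pi(Y)$ is a **hidden Markov field**, and need not be Markov of any range. An example is an Ising model observed through noise.

For $d=1$ and an i.i.d. source of entropy greater than $h(q)$, Keane and Smorodinsky [13] constructed a finitary homomorphism to $B(q)$. Serafin [18] achieved finite expected coding radius. Harvey, Holroyd, Peres and Romik [11] achieved exponential tails with a code that does not know the source distribution, and outlined an extension to Markov chains.

For $d=2$, del Junco [5] constructed a finitary homomorphism from an ergodic Markov field to any Bernoulli field of smaller entropy. Serafin's survey [19] states the problem of showing that such a code can have finite expected volume. We know of no earlier solution. Later work on random fields, such as [2, 16, 20], mostly concerns codes in the opposite direction. Some structure in the source is necessary, since there are positive-entropy processes with no nontrivial i.i.d. finitary factor [9].

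Our main result follows. Here $\log^*r$ is the least $n\ge1$ for which the $n$-fold iterated logarithm of $r$ is at most 1.

**Theorem 1.** *Fix $d,\pi,\rho,q$ and $\varepsilon>0$. There is a single finitary map $\varphi$ with the following properties for every interaction $\psi$.*

*(i) If $Y$ is an ergodic Gibbs field for $\psi$ and $h(\pi(Y))\ge h(q)+\varepsilon$, then $\varphi$ is a homomorphism from $\pi(Y)$ to $B(q)$.*

*(ii) Suppose that $h(\pi(Y))\ge h(q)+\varepsilon$ for every stationary Gibbs field $Y$ for $\psi$. Then $\varphi$ is a homomorphism from each such $\pi(Y)$ to $B(q)$, and there are $c,C>0$ such that*
$$\mathbf P(R_\varphi>r)\le C\exp\big(-c\,(r/\log^*r)^d\big)\qquad(r\ge1).$$

In case (ii) the coding volume has all moments, and for $d\ge2$ the radius has exponential tails. Taking $\pi$ to be the identity answers Serafin's problem affirmatively whenever all stationary Gibbs fields for $\psi$ have the same entropy. This holds under uniqueness. It also holds for the zero-field Ising ferromagnet at every temperature, whose stationary Gibbs fields are mixtures of the plus and minus states [17]. By contrast, a finitary code from an i.i.d. field to the Ising model does not exist at low temperature, and has infinite expected volume at criticality [2].

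The bound in (ii) is nearly optimal. For any code, the event $\{R_\varphi>r\}$ is determined by $X$ on $\Lambda(0,r)$, so its probability is either zero or at least $e^{-Cr^d}$. The next result shows that a hypothesis on all phases is needed, and that the answer to Serafin's problem is negative in general.

**Theorem 2.** *(i) Suppose that some ergodic Gibbs field $Y'$ for $\psi$ has $h(\pi(Y'))<h(q)$. Let $Y$ be any stationary Gibbs field for $\psi$. Then every finitary homomorphism $\varphi$ from $\pi(Y)$ to $B(q)$ satisfies $\mathbf P(R_\varphi>r)\ge e^{-Cr^{d-1}}$ for some $C$ and all large $r$.*

*(ii) For each $d\ge2$ there are an ergodic nearest-neighbour Markov field $X$ and a vector $q$ with $h(q)<h(X)$ such that every finitary homomorphism $\varphi$ from $X$ to $B(q)$ satisfies $\mathbf P(R_\varphi>r)\ge1/\log r$ for all large $r$. For $d\ge3$ one can take $X$ to be a Gibbs field.*

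We take the plan of the proof of Theorem 1 from [11]. Markers divide the input into pieces. Each piece is converted into fair bits by a rule that ignores the source distribution. Simulators turn these bits into output symbols, and a simulator that runs short borrows bits that others have left over.

Two steps need replacing. First, the extraction in [11] follows Elias [6] and uses large classes of equiprobable words, which a hidden field does not supply. We use equiprobable *sets* of words instead. These exist because the word probabilities, as functions of $\psi$, span a space of small dimension. Second, we borrow within regions of growing size rather than along a line. This lets us use large deviation bounds of volume order, which remain valid at critical and low temperatures.

The extraction step has a consequence of independent interest. The exact extractors of Elias [6], Blum [3] and Zhou and Bruck [22] require the state of the Markov chain to be observable. The following theorem removes that requirement.

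**Theorem 3.** *For all $\mathbf A$, $k$ and $n$ there is a map $U:\mathbf A^n\to\{0,1\}^*$ with the following property. For every hidden Markov chain $X$ with at most $k$ states, the string $U(X_1,\dots,X_n)$ is uniformly distributed given its length, and*
$$\mathbf E\,|U(X_1,\dots,X_n)|\ge H(X_1,\dots,X_n)-C\log(n+1).$$
*The constant $C$ depends only on $k$ and $|\mathbf A|$. No positivity or stationarity is assumed.*

## 2 Simulations

### 2.1 Simulating a distribution from fair bits

We use the following form of a theorem of Knuth and Yao [14]. It is Theorem 3 of [11].

**Theorem 4.** *For each positive probability vector $p$ on $b$ symbols there is a procedure that reads independent fair bits one at a time, stops after $T$ bits, and returns a symbol with law $p$. It satisfies $\mathbf ET\le H(p)+6$ and $\mathbf P(T>n)\le(b+1)2^{-n}$.*

### 2.2 Simulating fair bits from a linear family of distributions

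Let $E$ be a finite set and let $z:E\to\mathbb Z^Q$. Call a probability measure $P$ on $E$ **linear** if there is $\lambda\in\mathbb R^Q$ with $P(u)=\langle\lambda,z(u)\rangle$ for all $u\in E$.

**Theorem 5.** *Suppose that $Q\ge2$, that $|E|\le2^Q$, and that all coordinates of $z$ lie in $\{0,\dots,2^Q-1\}$. There are maps $G:E\to\mathbb N$ and $U:E\to\{0,1\}^*$ such that:*

*(i) the length $|U|$ is a function of $G$ and is at most $\log|E|$;*

*(ii) under every linear $P$, the string $U$ is uniform on $\{0,1\}^{|U|}$ given $G$;*

*(iii) under every linear $P$, we have $\mathbf E|U|\ge H(P)-15\log Q$.*

The proof uses the sunflower lemma of Erdős and Rado [7]: among more than $m!\,(s-1)^m$ distinct sets of size $m$, there are $s$ whose pairwise intersections are all equal. Its use to find disjoint sets with equal sums goes back to Erdős and Sárközy [8].

**Proof.** Put $m=Q^4$. A **flower** is a family of $2^V$ disjoint nonempty subsets of $E$, for some $V\ge0$, each of size at most $m$ and all with the same sum of $z$. We call these subsets **petals**.

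We claim that every $E'\subseteq E$ of size $N\ge1$ contains a flower covering at least $N/(4m^2)$ elements. If $N\le2m^2$, a single one-element petal suffices. Suppose that $N>2m^2$. The sum of $z$ over an $m$-element set takes at most $(m2^Q)^Q\le2^m$ values. Hence at least
$$2^{-m}\binom Nm\ge\Big(\frac N{2m}\Big)^m$$
of the $m$-element subsets of $E'$ have the same sum. Put $s=\lceil N/(2m^2)\rceil\ge2$. Then $m!\,(s-1)^m<(N/2m)^m$, so $s$ of these subsets form a sunflower. Deleting their common intersection leaves $s$ disjoint nonempty sets with equal sums. Keep $2^V$ of them, where $2^V\le s<2^{V+1}$. They cover at least $s/2\ge N/(4m^2)$ elements, as claimed.

Starting from $E$, remove such flowers repeatedly. Since
$$2^Q\big(1-1/(4m^2)\big)^{4m^2Q}<1,$$
this partitions $E$ into at most $4Q^9$ flowers. In each flower, label the $2^V$ petals by the binary strings of length $V$. Let $G(u)$ be the index of the flower containing $u$, and let $U(u)$ be the label of its petal.

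Claim (i) is immediate. A linear measure gives equal mass to all petals of a flower, which proves (ii). Finally, $G(u)$ and $U(u)$ leave at most $m$ possibilities for $u$. Therefore
$$H(P)\le\log(4Q^9)+\mathbf E|U|+\log m\le\mathbf E|U|+15\log Q.\qquad\square$$

**Proof of Theorem 3.** For $a\in\mathbf A$, let $T_a(i,j)$ be the probability that the chain moves from state $i$ to state $j$ and emits $a$. If $\nu$ is the initial law, the probability of a word $u$ is $\nu T_{u_1}\cdots T_{u_n}\mathbf 1$.

Regard the $|\mathbf A|k^2$ entries of these matrices as indeterminates. Let $z(u)$ list the coefficients of all entries of $T_{u_1}\cdots T_{u_n}$, indexed by matrix position and monomial. There are at most $k^2(n+1)^{|\mathbf A|k^2}$ coefficients, each an integer between $0$ and $k^n$. The law of $(X_1,\dots,X_n)$ is linear for this $z$, whatever the parameters of the chain. Pad $z$ with zeros and apply Theorem 5 with $Q=|\mathbf A|k^2(n+1)^{|\mathbf A|k^2}$. $\square$

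**Remarks.** One may apply $U$ to successive blocks of lengths $1,2,3,\dots$. Given the hidden states at the ends of the blocks, the blocks are independent and have linear laws. The result is a stream of exactly fair bits, whose expected rate for a stationary source is $h(X)$.

A bound on $k$ is necessary, because every law on $\mathbf A^n$ comes from some hidden Markov chain.

The Amitsur–Levitzki identity [1] gives an explicit pair of equiprobable sets. Take $2k$ distinct words of equal length, and compare their concatenations in even order with those in odd order. For $k=1$ this is von Neumann's trick.

## 3 Construction of the homomorphism

We may assume that $\mathbf A$ contains two symbols, called 1 and 2. In outline, the construction has four steps.

**Step 0:** Fix an integer $t\ge\rho$ and two powers of two, $L$ and $\kappa$. They will be chosen independently of $\psi$.

**Step 1:** Locate a sparse set of markers, and use it to partition $\mathbb Z^d$ at each dyadic scale.

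**Step 2:** Extract fair bits from each piece of the partition at scale $L$.

**Step 3:** Give each piece a simulator. In round $j$, pool the unread bits within each piece of the partition at scale $L\kappa^j$.

The markers will have small entropy, and all partitions will be functions of the markers. We can therefore condition on the partitions at little cost. Coding by means of growing regions also appears in [21], and the symmetry breaking in Step 1 is used for finitary coding in [12].

### Formal definition of $\varphi$

**Step 1.** For $x\in\mathbf A^{\mathbb Z^d}$, put $M_v=1$ if $x_v=2$ and $x$ equals 1 on the rest of $\Lambda(v,t)$. Otherwise put $M_v=0$. Sites with $M_v=1$ are **markers**. Distinct markers are more than $t$ apart.

For $r$ a power of two, the **$r$-label** of $v$ is $(M_{v+u})_{u\in\Lambda(0,r)}$. Call $v$ **$r$-distinguished** if no other site of $\Lambda(v,r)$ has the same $r$-label. Let $A_r$ be the set of $x$ for which every site of $\Lambda(0,r^2)$ is $r$-distinguished. Let $\Omega_0$ be the set of $x$ each of whose translates belongs to $A_r$ for all large dyadic $r$. From now on $x\in\Omega_0$.

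We use the following result of Cole and Vishkin and of Linial [4, 15]. Given a graph of bounded degree, properly coloured with $n$ colours, there is a deterministic rule that selects a maximal independent set. The decision at each vertex depends only on the coloured graph within $C\log^*n$ steps, where $C$ depends only on the degree bound.

Set $\mathcal N_0=\mathbb Z^d$. Suppose that $\mathcal N_{i-1}$ has been defined and that its points are at least $2^{i-1}$ apart. Join two of them if their distance is less than $2^i$. The resulting graph has degree at most $4^d$.

We choose $\mathcal N_i$ in **passes** $r=2^i,2^{i+1},\dots$. In pass $r$, consider the $r$-distinguished vertices that are neither already chosen nor adjacent to a chosen vertex. Their $r$-labels properly colour the subgraph they induce. Choose a maximal independent set of this subgraph by the rule above.

Since $x\in\Omega_0$, the set $\mathcal N_i$ of all chosen vertices is a maximal independent set. Its points are at least $2^i$ apart, and by induction every site is within $2^{i+1}$ of one of them.

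Assign each site to its nearest point of $\mathcal N_i$ in Euclidean distance, breaking ties lexicographically. The resulting sets are the **regions of scale** $\ell=2^i$, and the points of $\mathcal N_i$ are their **centres**. For each such region $\Delta$ and each $1\le s\le\ell$,
$$|\Delta|\ge c\ell^d,\qquad\operatorname{diam}\Delta\le C\ell,\qquad\#\{v:v\text{ is within }s\text{ of both }\Delta\text{ and }\Delta^c\}\le C\frac s\ell|\Delta|,\tag{1}$$
with constants depending only on $d$. Indeed, the Euclidean Voronoi region is convex, contains a ball of radius $\ell/2$, and lies in a ball of radius $3\sqrt d\,\ell$. So the $s$-neighbourhood of its boundary lies between its dilates by factors $1\pm O(s/\ell)$.

**Step 2.** The regions of scale $L$ are called **cells**. The **interior** of a cell $\Gamma$ is $\Gamma^\circ=\{v:\Lambda(v,2t)\subseteq\Gamma\}$, and its **wall** is $\partial\Gamma=\Gamma\setminus\Gamma^\circ$.

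Let $E_\Gamma$ be the set of $u\in\mathbf A^{\Gamma^\circ}$ such that replacing $x$ by $u$ on $\Gamma^\circ$ leaves $M$ unchanged. Every cube $\Lambda(v,t)$ that meets $\Gamma^\circ$ lies in $\Gamma$. Hence $E_\Gamma$ is determined by $\Gamma$, $M_\Gamma$ and $x_{\partial\Gamma}$.

For $u\in E_\Gamma$ and $\eta\in\mathbf S^{\partial\Gamma}$, put
$$Z_\eta(u)=\sum_{\substack{y\in\mathbf S^{\Gamma^\circ}\\ \pi(y)=u}}\ \prod_{v:\,(v+F)\cap\Gamma^\circ\ne\emptyset}\psi\big((y,\eta)_{v+F}\big).\tag{2}$$
Regard this as a polynomial in the $|\mathbf S|^{|F|}$ values of $\psi$. Its degree is at most $|\Gamma|$, and its coefficients are integers between $0$ and $|\mathbf S|^{|\Gamma|}$. Let $z(u)$ list these coefficients, indexed by $\eta$ and by monomial. After padding with zeros, Theorem 5 applies with
$$Q_\Gamma=|\mathbf S|^{1+|\partial\Gamma|}\,(|\Gamma|+1)^{|\mathbf S|^{|F|}}.\tag{3}$$
Fix one pair of maps $G,U$ for each translation class of $(\Gamma,E_\Gamma)$. Let $G_\Gamma$ and $U_\Gamma$ be their values at $x_{\Gamma^\circ}$. Put $g_v=|U_\Gamma|/|\Gamma|$ for $v\in\Gamma$, so that $0\le g_v\le\log|\mathbf A|$.

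**Step 3.** Give each cell $\Gamma$ a simulator for the law $q^\Gamma$, as in Theorem 4, with the sites of $\Gamma$ in lexicographic order. Put $\ell_j=L\kappa^j$. For $j\ge1$, the regions of scale $\ell_j$ are the **districts of round $j$**. A cell belongs to the district containing its centre.

In round $j$, each district lists the unread bits in the strings $U_\Gamma$ of its cells. It orders them lexicographically by cell centre, and then by position in the string. Its unfinished simulators take turns in lexicographic order. Each reads bits from the list until it stops or the list is empty. An unfinished simulator keeps its state for the next round.

Let $\Omega$ be the set of $x\in\Omega_0$ for which every simulator eventually stops. Define $\varphi(x)$ on each cell to be the output of its simulator. Every rule above commutes with translations, and none uses the numerical values of $\psi$.

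| Symbol | Meaning |
|---|---|
| $M$ | marker field |
| $A_r$ | event that the $r$-labels break symmetry near the origin |
| $\mathcal N_i$ | centres at scale $2^i$ |
| $\Gamma,\ \Gamma^\circ,\ \partial\Gamma$ | cell, interior and wall |
| $G_\Gamma,\ U_\Gamma$ | flower index and bits of a cell |
| $g_v$ | number of bits per site in the cell of $v$ |
| $\ell_j$ | scale of round $j$ |

## 4 Proof of Theorem 1

Throughout this section, $Y$ is a stationary Gibbs field for $\psi$ and $X=\pi(Y)$. Constants in probability bounds may depend on $\psi$ and on the fixed parameters, but not on the choice of $Y$.

**Lemma 6.** *For each $C_0$ there is $C$ such that the following holds for all large dyadic $r$. Suppose that $x\in\Omega_0\cap A_r$, and that $x'\in\Omega_0$ agrees with $x$ on $\Lambda(0,Cr\log^*r)$. Then $x$ and $x'$ give the same sets $\mathcal N_i\cap\Lambda(0,C_0r)$ for all $i$ with $2^i\le r$.*

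**Proof.** Consider a pass $r'\le r$ in the construction of $\mathcal N_i$. It uses at most $2^{(2r+1)^d}$ colours. Its decision at $v$ therefore depends only on the following data within distance $C2^i\log^*r$ of $v$: the set $\mathcal N_{i-1}$, the results of earlier passes, the $r'$-labels, and which sites are $r'$-distinguished. The sum of these distances over all such passes and all $i\le\log r$ is at most
$$C\log^*r\sum_{i\le\log r}2^i(1+\log r-i)\le C_1r\log^*r.$$

After pass $r$, an $r$-distinguished vertex is either chosen or adjacent to a chosen vertex. Later passes therefore do not change its status.

Put $s=C_0r+C_1r\log^*r$, which is less than $r^2$ for large $r$. Suppose that $x'$ agrees with $x$ on $\Lambda(0,s+2r+t)$. Then, for each $r'\le r$, the two configurations have the same $r'$-labels and the same $r'$-distinguished sites in $\Lambda(0,s)$. In both, all sites of that cube are $r$-distinguished. Induction over $i$ and over the passes $r'\le r$ now gives the result. $\square$

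**Lemma 7.** *We have $\mathbf P(X\notin A_r)\le Ce^{-cr^d}$. In particular, $X\in\Omega_0$ almost surely.*

**Proof.** Fix sites $v\ne w$. For $u\in\Lambda(0,r)$, let $D_u=\Lambda(v+u,t)\cup\Lambda(w+u,t)$. The event $M_{v+u}\ne M_{w+u}$ depends only on $Y_{D_u}$. It occurs if $X$ equals 2 at $v+u$ and 1 on the rest of $D_u$. Since $\psi$ is positive and $\pi$ is onto, its conditional probability given $Y$ off $D_u$ is at least a constant $c>0$.

Each $D_u$ meets a bounded number of the others, so at least $c'r^d$ of them are pairwise disjoint. Thus $v$ and $w$ have the same $r$-label with probability at most $(1-c)^{c'r^d}$. A union bound gives the first claim, and the Borel–Cantelli lemma gives the second. $\square$

Let $\mathcal F$ be the $\sigma$-algebra generated by $M$ and the values of $Y$ on all walls. Let $\mathcal G$ be generated by $\mathcal F$ and all the $G_\Gamma$.

**Lemma 8.** *Given $\mathcal F$, the patterns $X_{\Gamma^\circ}$ are independent, and $X_{\Gamma^\circ}$ has law $P_\Gamma$ on $E_\Gamma$ proportional to $Z_{Y_{\partial\Gamma}}$. Given $\mathcal G$, the bits in all the strings $U_\Gamma$ are independent and fair.*

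**Proof.** For a deterministic finite set $D$, the conditional law of $Y_D$ given $(Y_{D^c},M)$ is the Gibbs conditional law restricted to the patterns that reproduce $M$, and normalized.

Fix finite sets $\Gamma_1,\dots,\Gamma_k$ and let $D=\bigcup_a\Gamma_a^\circ$. Work on the event that these sets are cells, which is determined by $M$. Every translate of $F$, and every cube $\Lambda(v,t)$, that meets $\Gamma_a^\circ$ lies in $\Gamma_a$. So both the Gibbs weight and the constraint on $M$ factor over $a$. Summing over the hidden symbols shows that the visible patterns have law $\prod_aP_{\Gamma_a}$.

On this event, $(Y_{D^c},M)$ determines the variables generating $\mathcal F$, and the law just found is $\mathcal F$-measurable. It is therefore also the conditional law given $\mathcal F$. There are only countably many choices of $\Gamma_1,\dots,\Gamma_k$, so the first claim follows.

By (2), each $P_\Gamma$ is linear. The second claim now follows from Theorem 5(ii). $\square$

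**Lemma 9.** *The parameters $t$ and $L$ can be chosen, independently of $\psi$ and $Y$, so that every cell has $|\Gamma|\ge48/\varepsilon$ and*
$$\mathbf Eg_0\ge h(X)-\varepsilon/4.$$

**Proof.** Let $\delta$ be the largest value of $|\partial\Gamma|/|\Gamma|$ or $(\log Q_\Gamma)/|\Gamma|$ over all possible cells. By (1) and (3), $\delta\to0$ as $L\to\infty$ with $t$ fixed.

Let $\mathcal C$ be the set of cells meeting $\Lambda_n$. Enlarge $\Lambda_n$ by $CL$ on each side to a cube $\Lambda^+$, so that these cells lie in $\Lambda^+$ and are determined by the cell centres in $\Lambda^+$. Let $I$ record those centres, the markers in $\Lambda^+$, and the values of $Y$ on the walls of the cells in $\mathcal C$. Then
$$H(I)\le|\Lambda^+|\big(H(M_0)+H(\mathbf 1\{0\text{ is a cell centre}\})+\delta\log|\mathbf S|\big).$$

The variable $I$ is $\mathcal F$-measurable and determines $P_\Gamma$ for each $\Gamma\in\mathcal C$. Lemma 8 and Theorem 5(iii) therefore give
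$$H(X_{\Lambda_n}\mid I)\le\mathbf E\sum_{\Gamma\in\mathcal C}H(P_\Gamma)\le\mathbf E\sum_{\Gamma\in\mathcal C}\big(|U_\Gamma|+15\log Q_\Gamma\big)\le|\Lambda^+|(\mathbf Eg_0+15\delta).$$
Add these two bounds, divide by $n^d$, and let $n\to\infty$.

The origin is a marker with probability at most $(t+1)^{-d}$, and a cell centre with probability at most $L^{-d}$. First choose $t$ so that $H(M_0)\le\varepsilon/8$. Then choose $L$ so that the other error terms total at most $\varepsilon/8$ and all cells have the required size. $\square$

Fix these values of $t$ and $L$. To analyse the first $j$ rounds, we use an auxiliary experiment. After round $j$, supply every unfinished simulator with its own sequence of new fair bits until it stops. Let $T^j_\Gamma$ be the total number of bits it reads, and let $B^j_\Gamma$ be its output.

**Lemma 10.** *Given $\mathcal G$, the pairs $(T^j_\Gamma,B^j_\Gamma)$ are independent. Each has the law of the stopping time and output of the simulation of $q^\Gamma$ from fair bits.*

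**Proof.** Condition on $\mathcal G$ and fix finitely many cells. Include the districts of round $j$ to which they belong. Working backwards, include every district of each earlier round that contains one of the given cells, or a cell of a district already included from a later round. This gives finitely many districts.

Run these districts one at a time, in order of rounds, and then supply the additional bits. This reproduces the behaviour of the given simulators. Each step reads a bit that has not been read before. The choice of that bit, and of the simulator receiving it, depends only on the bits already read. By Lemma 8 the new bit is fair given all earlier ones. Hence the simulators run on independent sequences of fair bits. $\square$

Put
$$\beta(n)=\mathbf P\Big(\sum_{v\in\Lambda_n}g_v<(h(q)+\varepsilon/2)\,n^d\Big).$$
Let $W_j$ be the event that the simulator of the origin's cell is unfinished after round $j$.

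**Lemma 11.** *The parameter $\kappa$ can be chosen, independently of $\psi$ and $Y$, so that*
$$\mathbf P(W_j)\le C\beta(\ell_{j-1})+e^{-c\ell_j^d}\qquad(j\ge1).$$

**Proof.** Let $\Delta$ be the district of round $j$ to which the origin's cell belongs. On $W_j$, every bit of every cell belonging to $\Delta$ has been read. A bit read in round $j$ went to a simulator belonging to $\Delta$. A bit read earlier went to a simulator whose centre is within $C\ell_{j-1}$ of $\Delta$. Let $\mathcal D$ be the set of cells with centres within that distance of $\Delta$. On $W_j$ we then have
$$\sum_{\Gamma\text{ belonging to }\Delta}|U_\Gamma|\ \le\ \sum_{\Gamma\in\mathcal D}T^j_\Gamma.\tag{4}$$

Tile $\mathbb Z^d$ by a fixed grid of cubes of side $\ell_{j-1}$. By (1), there is a constant $C_2=C_2(d)$ such that, for large $\kappa$:

- the cells in $\mathcal D$ have total volume at most $(1+C_2/\kappa)|\Delta|$;
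- the grid cubes entirely covered by cells belonging to $\Delta$ have total volume at least $(1-C_2/\kappa)|\Delta|$.

Choose $\kappa$ so large that, in addition,
$$(1+C_2/\kappa)(h(q)+\varepsilon/4)<(1-C_2/\kappa)(h(q)+\varepsilon/2).\tag{5}$$

All the grid cubes just mentioned lie in $\Lambda(0,C\ell_j)$, which contains a bounded number of grid cubes. Outside an event of probability $C\beta(\ell_{j-1})$, the average of $g$ on each of them is at least $h(q)+\varepsilon/2$. The left side of (4) is then at least $|\Delta|$ times the right side of (5).

The set $\mathcal D$ is $\mathcal G$-measurable. Given $\mathcal G$, the $T^j_\Gamma$ are independent by Lemma 10. By Theorem 4 and Lemma 9, their means are at most $|\Gamma|(h(q)+\varepsilon/8)$. Their laws come from a finite list, each with exponential tails. The cells in $\mathcal D$ have total volume at least $c\ell_j^d$, so Chernoff's bound gives
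$$\sum_{\Gamma\in\mathcal D}T^j_\Gamma\le(h(q)+\varepsilon/4)\sum_{\Gamma\in\mathcal D}|\Gamma|$$
outside an event of probability $e^{-c\ell_j^d}$. Off these two exceptional events, (4) contradicts (5). $\square$

**Lemma 12.** *Under the hypothesis of Theorem 1(ii), $\beta(n)\le Ce^{-cn^d}$.*

**Proof.** By Lemma 9, $\mathbf Eg_0\ge h(q)+3\varepsilon/4$ for every stationary Gibbs field for $\psi$. By Lemmas 6 and 7, we can fix $r$ so large that $f=g_0\mathbf 1_{A_r}$ agrees on $\Omega_0$ with a nonnegative function of finitely many coordinates, and $\mathbf Ef\ge h(q)+2\varepsilon/3$ for all these fields. Put $\alpha=h(q)+3\varepsilon/5$.

For a cube $\Lambda$, let $f_\Lambda$ be the sum of those translates of $f$ whose windows lie in $\Lambda$. We claim that there is $s$ such that the Gibbs conditional mean of $f_{\Lambda_s}$ is at least $\alpha s^d$ under every boundary condition.

If not, choose a violating boundary condition for each $s$. Average the corresponding finite-volume measure over the translations that move a site of $\Lambda_s$ to the origin, and take a weak subsequential limit. The limit is stationary. It is Gibbs for $\psi$, because the conditional probabilities have finite range. Its mean of $f$ is at most $\alpha$, which is a contradiction.

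The cube $\Lambda_n$ contains $(1-o(1))(n/s)^d$ disjoint cubes $\Lambda$ of side $s$. Reveal them one at a time. Each $f_\Lambda$ is bounded and has conditional mean at least $\alpha s^d$. Since $g_0\ge f\ge0$ and $\alpha>h(q)+\varepsilon/2$, the Azuma–Hoeffding inequality gives the result. $\square$

**Proof of Theorem 1.** In case (i), Lemma 9 and the ergodic theorem give $\beta(n)\to0$. In case (ii), Lemma 12 does so. By Lemma 11 and stationarity, every simulator stops almost surely. Hence $X\in\Omega$ almost surely.

By Lemma 10, the outputs $B^j_\Gamma$ together form a field with the law of $B(q)$. On any fixed finite set, this field agrees with $\varphi(X)$ with probability tending to one as $j\to\infty$. So $\varphi(X)$ has the law of $B(q)$.

The scales $\ell_j$ grow geometrically. The state of the origin's simulator after round $j$ is therefore determined by the restrictions to $\Lambda(0,C_0\ell_j)$ of $x$ and of the sets $\mathcal N_i$ with $2^i\le\ell_j$, for some constant $C_0$. By Lemma 6, for large $j$,
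$$R_\varphi\le C\ell_j\log^*\ell_j\qquad\text{on }(\Omega\cap A_{\ell_j})\setminus W_j.$$
Every point of $\Omega$ lies in this set for all large $j$, so $\varphi$ is finitary.

In case (ii), Lemmas 7, 11 and 12 give
$$\mathbf P(R_\varphi>C\ell_j\log^*\ell_j)\le C'e^{-c\ell_j^d}.$$
Given a large $r$, take the largest $j$ with $C\ell_j\log^*\ell_j\le r$. Then $\ell_j\ge c'r/\log^*r$, and the stated bound follows. $\square$

## 5 Lower bounds

Both parts of Theorem 2 rest on one observation: a region that is short of entropy forces the code to look outside it. Large deviations were used as an obstruction to codes in the opposite direction by van den Berg and Steif [2].

**Lemma 13.** *Let $\varphi$ be a finitary homomorphism from a stationary field $X$ to $B(q)$, and let $0\le\alpha<h(q)$. There are $\delta,c>0$ such that, for all large $n$ and every set $\mathcal W$ of at most $2^{\alpha n^d}$ patterns on $\Lambda_n$,*
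$$\mathbf P(R_\varphi>\delta n)\ge\delta\big(\mathbf P(X_{\Lambda_n}\in\mathcal W)-e^{-cn^d}\big).$$

**Proof.** Call $v\in\Lambda_n$ **settled** if its distance from $\Lambda_n^c$ exceeds $\delta n$ and the coding radius at $v$ is at most $\delta n$. On $\Omega$, the pattern $X_{\Lambda_n}$ determines the settled sites and their outputs. By Markov's inequality, at most $(2d+1)\delta n^d$ sites are unsettled, outside an event of probability $\delta^{-1}\mathbf P(R_\varphi>\delta n)$.

If this bound holds and $X_{\Lambda_n}\in\mathcal W$, then $\varphi(X)_{\Lambda_n}$ lies in a fixed set of at most
$$2^{\alpha n^d}|\mathbf B|^{(2d+1)\delta n^d}$$
patterns. For small $\delta$ this number is at most $2^{\alpha'n^d}$, with $\alpha'<h(q)$.

Fix $\alpha''\in(\alpha',h(q))$. By Hoeffding's inequality, the patterns of $B(q)$ with probability greater than $2^{-\alpha''n^d}$ have exponentially small total mass. The other patterns in our set have total mass at most $2^{(\alpha'-\alpha'')n^d}$. So the set has probability at most $e^{-cn^d}$, and the lemma follows. $\square$

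**Proof of Theorem 2(i).** Choose $\alpha$ strictly between $h(\pi(Y'))$ and $h(q)$. By the Shannon–McMillan theorem, for large $n$ there is a set $\mathcal W$ of at most $2^{\alpha n^d}$ patterns with $\mathbf P(\pi(Y')_{\Lambda_n}\in\mathcal W)\ge1/2$.

Only $O(n^{d-1})$ factors of the Gibbs weight in $\Lambda_n$ depend on the boundary condition, and each is bounded above and below. Hence $\mathbf P(\pi(Y)_{\Lambda_n}\in\mathcal W)\ge e^{-Cn^{d-1}}$. Apply Lemma 13 with $n=\lceil r/\delta\rceil$. $\square$

**Proof of Theorem 2(ii).** Take a stationary renewal process on $\mathbb Z$ whose gaps equal $n\ge1$ with probability proportional to $n^{-2}(\log(n+1))^{-3/2}$. The mean gap is finite, and the process is ergodic. Put $\xi_i=+$ at renewal times and $\xi_i=-$ elsewhere. Summing the tail of the gap distribution twice gives
$$\mathbf P(\xi_1=\dots=\xi_n=-)\ge c(\log n)^{-1/2}\qquad(n\ge2).\tag{6}$$

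Let $X^+$ and $X^-$ be stationary mixing fields on $\mathbb Z^{d-1}$, with entropies $h_+>h_-$. Given $\xi$, fill the hyperplanes $\{v_d=i\}$ with independent copies of $X^{\xi_i}$. Call the resulting field $X$.

Given $\xi$, the translations within the hyperplanes act ergodically. Every invariant event of $X$ is therefore an invariant event of $\xi$, up to a null set, so $X$ is ergodic. Conditioning on $\xi$ also gives
$$h(X)\ge\mathbf P(\xi_0=+)\,h_++\mathbf P(\xi_0=-)\,h_->h_-.$$
Choose $q$ and $\alpha$ with $h_-<\alpha<h(q)<h(X)$.

On the event in (6), $X_{\Lambda_n}$ is distributed as a stack of independent copies of $X^-$. The infinite stack is ergodic with entropy $h_-$. By the Shannon–McMillan theorem, some set $\mathcal W$ of at most $2^{\alpha n^d}$ patterns satisfies $\mathbf P(X_{\Lambda_n}\in\mathcal W)\ge c'(\log n)^{-1/2}$. Lemma 13 then gives $\mathbf P(R_\varphi>r)\ge1/\log r$ for all large $r$.

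It remains to choose $X^\pm$ so that $X$ is Markov. For any $d\ge2$, let $X^-$ be identically 0 and let $X^+$ be i.i.d. uniform on $\{1,2\}$. If a hyperplane meets a finite set $D$, its type can be read from a site of that hyperplane outside $D$ and adjacent to it. Thus $X$ is a nearest-neighbour Markov field.

For $d\ge3$, start instead with the plus and minus states $\sigma^\pm$ of the Ising model on $\mathbb Z^{d-1}$ at low temperature. They are mixing, have equal entropy, and have opposite nonzero magnetizations [10]. At each site, independently attach a bit that equals 1 with probability $1/2$ if the spin is positive, and with probability $1/4$ if it is negative. The resulting fields $X^\pm$ have $h_+>h_-$, and they are Gibbs for the same positive nearest-neighbour interaction.

Extend this interaction to $\mathbb Z^d$ with no coupling between hyperplanes. Given $\xi$, the field $X$ is Gibbs for the extended interaction. A mixture of Gibbs fields for one interaction is again Gibbs, so $X$ is a Gibbs field. $\square$

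## Open Problems

(i) Can the factor $\log^*r$ be removed from Theorem 1(ii)? For $d=1$ and i.i.d. sources, it is absent in [11].

(ii) For $d=2$, our counterexample has zero conditional probabilities. Is there one with a positive interaction? By Theorem 1(ii), it would need coexisting phases of different entropies.

(iii) The proof of Theorem 5 gives no efficient algorithm. For fixed $k$, can a map as in Theorem 3 be computed in time polynomial in $n$?
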